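# An elementary proof of $C^{2,1}$ regularity in the degenerate Weyl problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Su proved that a smooth metric on the two-sphere whose curvature is nonnegative and has only nondegenerate zeros admits a $C^{2,1}$ isometric embedding into $\mathbb R^3$. We give a short proof. Apart from the classical solution of the Weyl problem for positive curvature, it uses no elliptic regularity theory. The main step is a Harnack inequality for the pure second derivatives of a convex function with $\det D^2u\approx(|x|+\varepsilon)^2$, proved by integration by parts. The proof applies to $C^{4,1}$ metrics.

## 1. Introduction

**Theorem.** *Let $g$ be a $C^{4,1}$ metric, for instance a smooth one, on a surface $\Sigma$ diffeomorphic to $S^2$. Suppose that its Gauss curvature $K$ is nonnegative, that $Z=\{K=0\}$ is finite, and that the Hessian of $K$ is positive definite on $Z$. Then $(\Sigma,g)$ has a $C^{2,1}$ isometric embedding into $\mathbb R^3$.*

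For smooth $g$ this is the main theorem of Li and Su [LS, Theorem 1.1]. Their separate results on curved ambient spaces are not considered here.

### Previous results

The Weyl problem for positive curvature was solved by Nirenberg [N] and Pogorelov [P]; see also [HH, Chapter 9]. Their result is the only non-elementary one that we use.

**Nirenberg–Pogorelov theorem.** *A smooth metric of positive curvature on $S^2$ has a smooth isometric embedding onto the boundary of a convex body in $\mathbb R^3$.*

For $C^4$ metrics with $K\ge0$, Guan–Li [GL] and Hong–Zuily [HZ] obtained $C^{1,1}$ embeddings, and Guan and Li asked when one can reach $C^{2,1}$. There may be no $C^3$ embedding, even if $K$ has a single zero [I]. Jiang [J] proved $C^{2,1}$ regularity under an extrinsic hypothesis, namely regularity of the metric in the graph coordinates of the embedding.

Daskalopoulos and Savin [DS] showed that a solution of $\det D^2u=|x|^2a(x)$, with $a$ positive and Hölder continuous, is $C^{2,\gamma}$ for some $\gamma>0$ and has either a radial or a non-radial behaviour at the origin. Their proof is an iteration on sections, based on Caffarelli's theory. They also noted $C^{2,1}$ regularity in the model case $a\equiv1$.

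The only earlier proof of the theorem that I know is that of [LS]. It starts from the $C^{1,1}$ embedding and the classification in [DS]. In the non-radial case it invokes the subelliptic regularity theorem of Guan and Sawyer [GS]. In the radial case it uses Caffarelli's interior estimates, the Evans–Krylov theorem and Schauder estimates.

### What is new

We replace all of these tools by two direct estimates for smooth convex functions. Both come from the single equation (3) below.

1. A Harnack inequality (Proposition 2) shows that near a zero of $K$ the Hessian of the graph function has size $|D^2u(0)|+|x|$. This inequality appears to be new.
2. One maximum principle computation (Lemma 3) bounds $D^3u$ once the size of $D^2u$ is known. It treats degenerate and nondegenerate points together.

Together they give a uniform $C^3$ bound for positively curved approximations, and they lower the regularity required of $g$ from $C^\infty$ to $C^{4,1}$. We neither need nor recover the expansions of [DS] or the higher regularity of [GS].

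The underlying techniques are classical. We use the partial Legendre transform, as in [G, DS, L]. Lemma 1 is a level-set argument in the manner of De Giorgi and Talenti. Proposition 2 follows the usual two-dimensional route to a Harnack inequality, through a logarithmic energy bound and the Courant–Lebesgue argument. The new point is to run that argument on the level curves of $|x|^4+|\nabla u|^2$. Lemma 3 is Bernstein's method, which [DS, §2] applies to a related linear model equation.

Throughout, discs $B_r(x_0)$ are closed, $B_r=B_r(0)$, and $|D^2u|$ is the operator norm. The positive constants $c,C$ never depend on $\varepsilon$, and $a\approx b$ means $ca\le b\le Ca$.

## 2. The partial Legendre transform

Let $u$ be smooth on a disc, with $D^2u>0$. Put
$$f=\det D^2u,\qquad w=u_{11},\qquad v=1/w,\qquad m=u_{12}/w .$$
Since $u_{11}>0$, the functions $(p,y)=(u_1,x_2)$ are global coordinates on the disc, with
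$$\partial_p=v\,\partial_1,\qquad \partial_y=\partial_2-m\,\partial_1,\qquad d\mu:=dp\,dy=w\,dx .$$
The vector $z=(x_1,x_2,u_1,u_2)$ satisfies
$$z_p=(v,0,1,m),\qquad z_y=(-m,1,0,fv).\tag{1}$$
Equality of mixed derivatives gives
$$m_p=-v_y,\qquad m_y=(fv)_p,\tag{2}$$
and therefore
$$v_{yy}+(fv)_{pp}=0.\tag{3}$$

We write $\nabla$ for the gradient in $x$, and set $\mathcal D\varphi=(\sqrt f\,\varphi_p,\ \varphi_y)$. If $U=f\,(D^2u)^{-1}$ is the cofactor matrix and $|\xi|_U^2=U\xi\cdot\xi$, then expanding the squares gives
$$|\mathcal D\varphi|^2\,d\mu=|\nabla\varphi|_U^2\,dx.\tag{4}$$

## 3. A Harnack inequality for second derivatives

In this section $u$ is smooth on $B_R$ with $D^2u>0$, and for some $\varepsilon>0$ and $\Lambda\ge1$,
$$\nabla u(0)=0,\qquad \Lambda^{-1}(|x|+\varepsilon)^2\le f\le\Lambda(|x|+\varepsilon)^2,\qquad |\nabla f|\le\Lambda\sqrt f.\tag{A}$$
Constants depend only on $\Lambda$.

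We have $v_y=-w_y/w^2$ and $(fv)_p=(f_1-fw_p)/w^2$. So (3) says that, for every Lipschitz $\psi$ supported in the interior of the disc,
$$\int(\mathcal Dw-b)\cdot\mathcal D\psi\;\frac{d\mu}{w^2}=0,\qquad\text{where } b=(f_1/\sqrt f,\,0),\quad |b|\le\Lambda.\tag{5}$$

We first show that $w$ satisfies the maximum and minimum principles up to a controlled error.

**Lemma 1.** *If $\Omega$ is open and its closure lies in the interior of $B_R$, then in $\Omega$*
$$\min_{\partial\Omega}w-C\mu(\Omega)^{1/3}\le w\le\max_{\partial\Omega}w+C\mu(\Omega)^{1/3}.$$

*Proof.* Let $\sigma$ be $w$ or $-w$, and put $t_0=\inf_\Omega\sigma$ and $t_1=\min_{\partial\Omega}\sigma$. We must show that $t_1-t_0\le C\mu(\Omega)^{1/3}$, so assume $t_0<t_1$. Write $\Omega_t=\Omega\cap\{\sigma<t\}$ and $M(t)=\mu(\Omega_t)$.

Fix $t_0<s<t<t_1$ and let $E=\Omega\cap\{s<\sigma<t\}$. Define $\zeta=\min(\max(\sigma,s),t)$ in $\Omega$ and $\zeta=t$ elsewhere. Then $\zeta-t$ is Lipschitz with compact support in $\Omega$, and $\mathcal D\zeta=\pm\mathbf 1_E\,\mathcal Dw$ almost everywhere. Taking $\psi=\zeta^3-t^3$ in (5) gives
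$$\int_E|\mathcal Dw|^2\,d\mu=\int_Eb\cdot\mathcal Dw\,d\mu\le\Lambda\int_E|\mathcal Dw|\,d\mu .$$
By Cauchy–Schwarz,
$$\int|\mathcal D\zeta|\,d\mu\le\Lambda\mu(E)\le\Lambda\big(M(t)-M(s)\big).$$

For a lower bound, work in the $(p,y)$-plane. Let $I$ and $J$ be the projections of $\Omega_s$ onto the $p$-axis and the $y$-axis. On every line meeting $\Omega_s$, the function $\zeta$ takes both values $s$ and $t$. Since $\sqrt f\ge c|y|$,
$$\int|\zeta_y|\,d\mu\ge(t-s)|I|,\qquad \int\sqrt f\,|\zeta_p|\,d\mu\ge c(t-s)\int_J|y|\,dy\ge \frac c4(t-s)|J|^2 .$$
Also $M(s)\le|I||J|\le(|I|+|J|^2)^{3/2}$. Hence
$$M(t)-M(s)\ge c\,(t-s)\,M(s)^{2/3}.$$
The positive increasing function $M^{1/3}$ therefore has derivative at least $c/3$ almost everywhere on $(t_0,t_1)$. Thus $c(t_1-t_0)/3\le\mu(\Omega)^{1/3}$. ∎

Now define
$$\rho=\big(|x|^4+|\nabla u|^2\big)^{1/4}.$$

**Proposition 2 (Harnack inequality).** *Assume (A). For every unit vector $e$ and every $r$ with $\varepsilon\le r<R/3$,*
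$$\sup_{\{\rho\le r\}}u_{ee}\le C\Big(\inf_{\{\rho\le r\}}u_{ee}+r\Big).$$

*Proof.* Both (A) and $\rho$ are invariant under rotation of the coordinates, so we may assume $u_{ee}=w$.

*Step 1: the function $\rho$.* We have
$$\rho^3\nabla\rho=|x|^2x+\tfrac12D^2u\,\nabla u.\tag{6}$$
For $x\ne0$, strict convexity gives $x\cdot\nabla u>0$, so the inner product of (6) with $\nabla u$ is positive. Thus $0$ is the only critical point of $\rho^4$.

Since $\rho\ge|x|$, the level set $\{\rho=s\}$ with $0<s<R$ is a union of smooth Jordan curves. Each encloses a critical point, hence the origin. Two such curves would bound an annulus containing another critical point. So $\{\rho=s\}$ is a single closed curve.

On $\{\rho<3r\}$ we have $|p|<9r^2$ and $|y|<3r$. Therefore
$$\int_{\{\rho<3r\}}u_{11}\,dx=\mu\{\rho<3r\}\le108\,r^3,\tag{7}$$
and by symmetry the same bound holds for $u_{22}$.

Next, $|x|_U\le|x|\sqrt{\Delta u}$ and $|D^2u\,\nabla u|_U\le|\nabla u|\sqrt{f\Delta u}$. Since $|x|\le C\sqrt f$, and both $|x|^2$ and $|\nabla u|$ are at most $\rho^2$, (6) gives $|\nabla\rho|_U\le C\sqrt{f\Delta u}/\rho$. By (4) and (7),
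$$\int_{\{r<\rho<3r\}}\frac{|\mathcal D\rho|^2}{f}\,d\mu\le\frac C{r^2}\int_{\{\rho<3r\}}\Delta u\,dx\le Cr.\tag{8}$$

*Step 2: the energy of $\varphi=\log\max(w,r)$.* Let $\eta=\min\big(1,(3-\rho/r)_+\big)$. We have $f\le Cr^2$ on its support, so (8) gives $\int|\mathcal D\eta|^2d\mu\le Cr$. Taking $\psi=\eta^2(w-r)_+$ in (5) gives
$$\int_{\{w>r\}}\Big(\mathcal D\varphi-\frac bw\Big)\cdot\Big(\eta^2\mathcal D\varphi+2\eta\Big(1-\frac rw\Big)\mathcal D\eta\Big)\,d\mu=0 .$$
By Young's inequality, and because $\eta$ is supported in $B_{3r}$,
$$\int\eta^2|\mathcal D\varphi|^2\,d\mu\le C\int|\mathcal D\eta|^2\,d\mu+C\int_{\{w>r\}}\frac{\eta^2}{w}\,dx\le Cr.\tag{9}$$

*Step 3: a good level curve.* The coarea formula, Cauchy–Schwarz, (8) and (9) give
$$\int_r^{2r}\Big(\int_{\{\rho=s\}}|d\varphi|\Big)ds=\int_{\{r<\rho<2r\}}|\varphi_p\rho_y-\varphi_y\rho_p|\,d\mu\le\int_{\{r<\rho<2r\}}|\mathcal D\varphi|\,\frac{|\mathcal D\rho|}{\sqrt f}\,d\mu\le Cr .$$
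Here the inner integral on the left is the total variation of $\varphi$ along the curve. So for some $s\in(r,2r)$, the oscillation of $\varphi$ on the connected curve $\Gamma=\{\rho=s\}$ is at most $C$. This gives
$$\max_\Gamma w\le C\big(\min_\Gamma w+r\big).$$
Apply Lemma 1 to $\Omega=\{\rho<s\}$, for which $\mu(\Omega)^{1/3}\le Cr$ by (7). We obtain
$$\sup_\Omega w\le\max_\Gamma w+Cr\le C\big(\min_\Gamma w+r\big)\le C\big(\inf_\Omega w+r\big).\qquad∎$$

## 4. Third derivatives

The graph of an isometric embedding will satisfy the following structure condition:
$$f=k(x)\,(1+|\nabla u|^2)^2,\qquad|\nabla k|\le\Lambda\sqrt k,\quad|D^2k|\le\Lambda,\quad|D^3k|\le\Lambda(1+|D^3u|).\tag{B}$$

**Lemma 3.** *Let $0<r\le1$. Suppose that $u$ is smooth on $B_r(x_0)$ with $D^2u>0$, and that it satisfies (B) and*
$$|\nabla u|\le\Lambda r^2,\qquad|D^2u|\le\Lambda r,\qquad u_{11}\ge r/\Lambda,\qquad f\ge|x-x_0|^2/\Lambda .$$
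*Then $|D^3u|\le C(\Lambda)$ on $B_{r/2}(x_0)$.*

*Proof.* Replace $u$ by $r^{-3}u(x_0+rx)$ and $k$ by $r^{-2}k(x_0+rx)$. This preserves the size of $D^3u$ and the three bounds on $k$ in (B). We are now on $B_1$. There the functions $z,v,1/v,m,f$ are bounded, $f\ge|x|^2/\Lambda$, and
$$f=F(z),\qquad F(x,\xi)=k(x)(1+r^4|\xi|^2)^2 .$$
At the point $z$ we have $|DF|\le C\sqrt f$, $|D^2F|\le C$ and $|D^3F|\le C(1+|D^3u|)$.

*Step 1: differential inequalities.* Let $\partial$ denote the gradient in $(p,y)$, and put
$$L=\partial_y^2+f\partial_p^2,\qquad G=N^2=1+|\partial v|^2,\qquad T=1+|\mathcal Dv| .$$
Since $f$ is bounded, $\sqrt f\,N\le CT$.

By (1), $|\partial z|\le C$, and so $|\partial f|\le C\sqrt f$. By (2), $|\partial m|\le CN$, and so $|\partial z_p|\le CN$. The entries of $D^2u$ are $1/v$, $m/v$ and $fv+m^2/v$. Hence
$$|D^3u|\le CN,\tag{10}$$
and it suffices to bound $G$ on $B_{1/2}$.

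By (1) and (2), $z_{pp}=(v_p,0,0,-v_y)$. The chain rule gives
$$\partial f_p=D^2F(\partial z,z_p)+DF\cdot\partial z_p,$$
$$\partial f_{pp}=D^3F(\partial z,z_p,z_p)+2D^2F(\partial z_p,z_p)+D^2F(\partial z,z_{pp})+DF\cdot\partial z_{pp}.$$
Therefore
$$|\partial f_p|\le CT,\qquad|\partial f_{pp}|\le C\big(N+\sqrt f\,|\partial^2v|\big).$$

Equation (3) and its derivative read
$$Lv=-2f_pv_p-f_{pp}v,$$
$$L\,\partial v=-v_{pp}\,\partial f-2v_p\,\partial f_p-2f_p\,\partial v_p-f_{pp}\,\partial v-v\,\partial f_{pp}.$$
Thus $|Lv|\le CT$ and $|L\,\partial v|\le C(\sqrt f\,|\partial^2v|+TN)$. It follows that
$$\begin{aligned}LG&=2|\mathcal Dv_p|^2+2|\mathcal Dv_y|^2+2\,\partial v\cdot L\,\partial v\\&\ge cf|\partial^2v|^2-CN\sqrt f\,|\partial^2v|-CTG\ \ge\ -CTG.\end{aligned}\tag{11}$$

*Step 2: the maximum principle.* Let
$$\eta=1-|x|^2,\qquad\chi=2+\Lambda^2-v^2+\cos Ay,$$
where $A\ge2$ will be chosen below. Until then, constants do not depend on $A$.

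We have $1\le\chi\le C$ and $|\mathcal D\chi|\le CT+A$. By (1) and (2), $Lx_1=-f_pv$ and $Lx_2=0$. Hence $|\mathcal D\eta|+|L\eta|\le C$.

The function $\Phi=\eta^2G/\chi$ attains its maximum at an interior point $x_*$ of $B_1$. At this point $\mathcal D\log G=\mathcal D\log\chi-2\,\mathcal D\log\eta$, and so
$$0\ge L\log\Phi=\frac{LG}G-\frac{L\chi}\chi+\frac{2L\eta}\eta+\frac{4\,\mathcal D\chi\cdot\mathcal D\eta}{\chi\eta}-\frac{6|\mathcal D\eta|^2}{\eta^2}.$$
Insert (11) and $-L\chi=2|\mathcal Dv|^2+2vLv+A^2\cos Ay$. This gives
$$2|\mathcal Dv|^2+A^2\cos Ay\le\frac{C(T+A)}\eta+\frac C{\eta^2}.$$
By Young's inequality, for some $C_0=C_0(\Lambda)$,
$$|\mathcal Dv|^2+A^2\cos Ay\le C_0A/\eta^2\qquad\text{at }x_*.\tag{12}$$

Take $A=8C_0+2$. If $|x_*|\le1/A$, then $\eta\ge\frac12$ and $\cos Ay\ge\frac12$ at $x_*$. Then (12) gives $A\le8C_0$, which is false.

So $|x_*|>1/A$, and hence $f(x_*)\ge c$. Therefore $G\le CT^2$ at $x_*$, and (12) gives $\Phi(x_*)\le C$. Thus $G\le C$ on $B_{1/2}$. ∎

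The Harnack inequality supplies the hypotheses of Lemma 3 near a zero of the curvature.

**Proposition 4.** *Let $R\le1$. Suppose that $u$ is smooth on $B_R$ and satisfies (A), (B) and $0<D^2u\le\Lambda I$. There are $R_0,C>0$, depending only on $\Lambda$ and $R$, such that if $\varepsilon\le R_0$ then $|D^3u|\le C$ on $B_{R_0}$.*

*Proof.* We have $\rho\le|x|+|\nabla u|^{1/2}\le|x|+\sqrt{\Lambda|x|}$. So we can choose $R_0<R/2$ such that $\rho+\varepsilon<R/3$ on $B_{2R_0}$ whenever $\varepsilon\le R_0$. We work in $B_{2R_0}$.

Rotate the coordinates so that $\delta:=|D^2u(0)|=u_{11}(0)$. Then $\delta\le\Lambda$. Also $\varepsilon\le C\delta$, because $f(0)\le\delta^2$. Proposition 2 with $r=\rho(x)+\varepsilon$ compares the points $0$ and $x$:
$$|D^2u(x)|\le C\big(\delta+\rho(x)\big),\qquad u_{11}(x)\ge c\delta-\rho(x)-\varepsilon.\tag{13}$$

For $t\le2R_0$ let $S=\max_{B_t}|D^2u|$. Then $\rho\le t+\sqrt{tS}$ on $B_t$, so
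$$S\le C\big(\delta+t+\sqrt{tS}\big)\le C(\delta+t)+S/2 .$$
Hence
$$|D^2u|\le C(\delta+|x|),\qquad|\nabla u|\le C|x|(\delta+|x|).\tag{14}$$
In particular, if $\theta\le1$ and $|x|+\varepsilon\le3\theta\delta$, then $\rho+\varepsilon\le C\sqrt\theta\,\delta$. By (13) we can therefore fix a small $\theta=\theta(\Lambda,R)\le R_0/\Lambda$ such that
$$u_{11}\ge c\delta/2\qquad\text{wherever }|x|+\varepsilon\le3\theta\delta.\tag{15}$$

Let $x_0\in B_{R_0}$ and put $r=|x_0|+\varepsilon$. In each of the two cases below we apply Lemma 3, with a larger constant in place of $\Lambda$.

- If $r\le\theta\delta$, use the disc $B_{2\theta\delta}(0)$. The hypotheses follow from (A), (14) and (15), and $x_0\in B_{\theta\delta}(0)$.
- If $r>\theta\delta$, use the disc $B_{r/2}(x_0)$. On it, $f\ge cr^2$ by (A), while $|D^2u|\le Cr$ and $|\nabla u|\le Cr^2$ by (14). Also $u_{11}\ge f/u_{22}\ge cr$.

In both cases $|D^3u(x_0)|\le C$. ∎

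## 5. Proof of the theorem

Norms on $\Sigma$ are taken in a fixed finite atlas. Let $d$ be the distance to $Z$, with $d\equiv1$ if $Z$ is empty. By hypothesis, $K\approx d^2$ on $\Sigma$ and $\Delta_gK>0$ near $Z$.

**Step 1: approximation.** We perturb conformally, as in [GL]. Choose a smooth function $\phi$ with a nondegenerate local maximum at each point of $Z$, so that $\Delta_g\phi<0$ near $Z$. For small $\varepsilon$, the metric $e^{2\varepsilon^2\phi}g$ has curvature
$$e^{-2\varepsilon^2\phi}\big(K-\varepsilon^2\Delta_g\phi\big)\approx K+\varepsilon^2 .$$
If $g$ is not smooth, mollify this metric so finely that it changes by at most $\varepsilon^3$ in $C^4$.

We obtain smooth metrics $g_\varepsilon$ that are bounded in $C^5$ and converge to $g$ in $C^4$. Their curvatures satisfy
$$K_\varepsilon\approx(d+\varepsilon)^2,\qquad\|K_\varepsilon\|_{C^3}\le C,\qquad|\nabla K_\varepsilon|\le C\sqrt{K_\varepsilon}.\tag{16}$$
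The last bound holds because Taylor's formula along a geodesic gives $0\le K_\varepsilon-t|\nabla K_\varepsilon|+Ct^2$ for all $t>0$. Moreover, $\Delta_{g_\varepsilon}K_\varepsilon>0$ on a fixed neighbourhood $V$ of $Z$.

Let $X_\varepsilon$ be the embedding of $g_\varepsilon$ given by the Nirenberg–Pogorelov theorem, translated so that its image contains the origin. Let $h>0$ be its second fundamental form, $H=\operatorname{tr}h$, and $\nu$ its inner unit normal.

**Step 2: second derivatives.** This step is Weyl's estimate, used with the sign of $\Delta K$ as in [I]. The Gauss and Codazzi equations give $2K_\varepsilon=H^2-|h|^2$ and Simons' identity $\Delta h=\nabla^2H+Hh^2-|h|^2h$, where all operators are those of $g_\varepsilon$. Taking the Laplacian of the first identity and inserting the second, we get
$$(Hg_\varepsilon^{ij}-h^{ij})\nabla_i\nabla_jH=\Delta K_\varepsilon+|\nabla h|^2-|\nabla H|^2+K_\varepsilon(H^2-4K_\varepsilon).$$
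The coefficient matrix on the left is positive definite. So at a maximum point of $H$,
$$0\le K_\varepsilon(H^2-4K_\varepsilon)\le-\Delta K_\varepsilon .$$
This point therefore lies outside $V$, and there $K_\varepsilon\ge c$. Hence $H\le C$ on $\Sigma$. The Gauss formula
$$\partial_{ij}X_\varepsilon=\Gamma_{ij}^l\,\partial_lX_\varepsilon+h_{ij}\nu\tag{17}$$
now bounds $X_\varepsilon$ in $C^2$.

**Step 3: third derivatives.** Let $P\in\Sigma$. By the $C^2$ bound and the inverse function theorem, the surface near $P$ is a graph over a disc $B_R$ in its tangent plane, with $R\le1$ independent of $P$ and $\varepsilon$. That is, after a rigid motion,
$$X_\varepsilon(q(x))=(x,u(x)),\qquad q(0)=P,\qquad\nabla u(0)=0,\qquad0<D^2u\le CI,$$
where $q$ is a smooth, uniformly bi-Lipschitz map from $B_R$ into one chart. The curvature formula for a graph gives $f=k\,(1+|\nabla u|^2)^2$ with $k=K_\varepsilon\circ q$.

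The map $q$ is an isometry from the metric $\delta_{ij}+u_iu_j$ to $g_\varepsilon$. The transformation law for Christoffel symbols therefore reads
$$q^a_{ij}=\frac{u_{ij}u_l}{1+|\nabla u|^2}\,q^a_l-\Gamma^a_{bc}(q)\,q^b_iq^c_j .$$
Thus $|D^2q|\le C$, and one differentiation gives $|D^3q|\le C(1+|D^3u|)$. Together with (16), this proves (B) and $|\nabla f|\le C\sqrt f$. In these coordinates $h_{ij}=u_{ij}/\sqrt{1+|\nabla u|^2}$, so $|\nabla h|\le C(1+|D^3u|)$.

If $P\in Z$, then (16) gives (A), after decreasing $R$ if necessary. Proposition 4 then bounds $|\nabla h|$ on a fixed neighbourhood of $Z$.

If $P$ lies outside that neighbourhood, then $f\ge c$ and $u_{11}\ge f/u_{22}\ge c$ on a disc of fixed radius about $0$. Lemma 3 then bounds $|\nabla h|$ at $P$.

So $|\nabla h|\le C$ on $\Sigma$. Differentiating (17) gives $\|X_\varepsilon\|_{C^3}\le C$.

**Step 4: the limit.** By Arzelà–Ascoli, along a sequence $\varepsilon\to0$ the maps $X_\varepsilon$ converge in $C^2$ to an isometric immersion $X\in C^{2,1}$ of $g$. It remains to show that $X$ is injective.

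A closed surface cannot be immersed in a plane, so $X(\Sigma)$ contains four affinely independent points. For small $\varepsilon$ in the sequence, the convex bodies bounded by $X_\varepsilon(\Sigma)$ therefore contain a common ball of radius $c$. Take its centre as the origin.

Every tangent plane of $X_\varepsilon$ is a supporting plane, so it has distance at least $c$ from the origin. The same then holds for $X$. Consequently $X/|X|:\Sigma\to S^2$ is a local diffeomorphism. It is a covering because $\Sigma$ is compact, and it is injective because $S^2$ is simply connected. Hence $X$ is an embedding. ∎
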